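\documentclass[preprint,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\qqn[1]{\llbracket #1\rrbracket}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ch{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{An elementary approach to the simple modules of the Hecke--Clifford superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori classified the simple modules of the Hecke--Clifford superalgebra over any
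commutative ring in which $q$ is invertible, in terms of simple modules of Clifford
superalgebras. We give a short proof of his theorem. One double coset computation,
applied row by row, embeds the set of simple modules into Mori's parameter set.
Traces of Coxeter elements then show that there are enough simple modules to fill it.
No straightening of tableaux, Schur superalgebra or categorification is needed.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

The aim of this note is a short and self-contained proof of Mori's
classification~\cite{Mori} of the simple modules of the Hecke--Clifford superalgebra.
We begin with the definitions needed to state it.

Fix a commutative ring $\kk$ and elements $a\in\kk$ and $q\in\kk^\times$.
Modules and ideals of superalgebras are graded, isomorphisms are even, and $\Pi$ is
the parity change. We write $\Irr(A)$ for the set of isomorphism classes of simple
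$A$-modules. For 2-sided ideals $J\subset I$ of $A$, the subset $\Irr^I_J(A)$ consists
of those $W$ with $JW=0$ and $IW\ne0$. Put $[d]=1+q+\dots+q^{d-1}$,
$[d]!=[1]\dotsm[d]$ and $\qqn{d}=1+q^2+\dots+q^{2(d-1)}$.

\begin{definition}
The \emph{Hecke--Clifford superalgebra} $H^c_n$ has even generators
$T_1,\dots,T_{n-1}$ and odd generators $c_1,\dots,c_n$. The $T_i$ satisfy the braid
relations of $\fS_n$ and $(T_i-q)(T_i+1)=0$, and the other relations are
\[c_i^2=a,\quad c_ic_j=-c_jc_i\ \ (i\ne j),\quad
T_ic_i=c_{i+1}T_i,\quad T_ic_j=c_jT_i\ \ (j\ne i,i+1).\]
\end{definition}

For an interval $I=(s,t]=\{s+1,\dots,t\}$ with symmetric group $\fS_I\subset\fS_n$, let
\[m_I=\sum_{w\in\fS_I}T_w,\qquad \gamma_I=c_{s+1}+qc_{s+2}+\dots+q^{t-s-1}c_t .\]
In particular $m_\varnothing=1$ and $\gamma_\varnothing=0$.
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a composition of $n$ with positive parts, and set
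\[n_i=\lambda_1+\dots+\lambda_i,\quad I_i=(n_{i-1},n_i],\quad
m_\lambda=m_{I_1}\dotsm m_{I_r},\quad\gamma_i=\gamma_{I_i}.\]
We also put $\lambda_{r+1}=0$ and $\gamma_{r+1}=0$.
The elements $\gamma_1,\dots,\gamma_r$ anticommute and satisfy $\gamma_i^2=a\qqn{\lambda_i}$.
The subalgebra $\Gamma_\lambda\subset H^c_n$ which they generate is the Clifford
superalgebra on these scalars.

\begin{definition}[\cite{Mori}]
For $d\ge-1$, let $K_d\subset\kk$ be the ideal generated by the values of the polynomials
\[\bigl(a(q-1)/[2]\bigr)^s[d]!\in\ZZ[a,q]\qquad(0\le s\le d/2).\]
For a partition $\lambda$ and $1\le i\le r$, put
\[d_i=\lambda_i-\lambda_{i+1},\quad\delta_i=\gamma_i-q^{d_i}\gamma_{i+1},\quad
\Delta_{\lambda;i}=(K_{d_i}+K_{d_i-1}\delta_i)(\kk+\kk\gamma_{i+1}).\]
Let $\Theta_\lambda$ be the 2-sided ideal of $\Gamma_\lambda$ generated by the $\delta_i$
with $d_i=0$, and $\Delta_\lambda$ the one generated by
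$\Delta_{\lambda;r}\dotsm\Delta_{\lambda;1}$.
\end{definition}

Mori shows that the last product is already an ideal, which we shall not need.
His main theorem, with the correspondence made explicit, is the following.

\begin{theorem}\label{thm:main}
For $V\in\Irr(H^c_n)$, let $\lambda(V)$ be the lexicographically greatest composition
$\lambda$ of $n$ with $m_\lambda V\ne0$. Then $V\mapsto(\lambda(V),m_{\lambda(V)}V)$
is a bijection
\[\Irr(H^c_n)\longrightarrow\bigsqcup_{\lambda\colon\textup{partition of }n}
\Irr^{\Delta_\lambda+\Theta_\lambda}_{\Theta_\lambda}(\Gamma_\lambda).\]
\end{theorem}

The superalgebra $H^c_n$ goes back to Olshanski~\cite{Ol}, and Jones and
Nazarov~\cite{JN} constructed its simple modules for generic $q$. Over algebraically
closed fields of characteristic other than $2$, the modular classification is due to
Brundan and Kleshchev, who used Sergeev duality for $q=1$~\cite{BK02} and crystals at
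roots of unity of odd order~\cite{BK01}, and to Tsuchioka~\cite{Ts} for even order.
More recently, Chen and Wan~\cite{CW} have classified the completely splittable simple
modules, and Li and Shi~\cite{LS} have built generalized cellular bases for a class of
cyclotomic quiver Hecke--Clifford superalgebras.

The only earlier proof we know for arbitrary $\kk$, $a$ and invertible $q$ is Mori's.
Its hard part is to show that every parameter occurs. For this he determines a quotient
of a corner of the queer $q$-Schur superalgebra exactly. That takes a straightening
algorithm for circled tableaux, the shifted Knuth correspondence, and a category of
modules in non-integral rank quoted from unpublished work. He then bounds a trace ideal
from below.

We replace all of these steps by a count. The theorem reduces to the case of a field.
There, certain symmetric polynomials formed from traces lie in a space whose dimension
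is at most the number of simple modules. Enough of them are linearly independent, in
every characteristic, because of a triangularity with respect to the elementary
symmetric polynomials. So it remains only to see that the map in the theorem is well
defined and injective, and both facts come from a single computation,
Proposition~\ref{prop:row}. We do not reprove Mori's further results on cellular
structures and on the queer $q$-Schur superalgebra.

Several ingredients are borrowed. Lemma~\ref{lem:gamma} and its proof are Mori's.
The congruences \eqref{eq:even} and \eqref{eq:odd} are forms of his two-row identities,
and he too removes the first row to bound his trace ideal from above.
Lemma~\ref{lem:trunc} is the Schur functor argument~\cite[\S6.2]{Green} without an
idempotent, a special case of the theory of Morita contexts~\cite{NW,Mori}. The trace
formula is that of Ram~\cite{Ram} and of Wan and Wang~\cite{WW}, who used it for generic
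$q$. Finishing by a count is familiar for symmetric groups and their double covers,
where the count comes from conjugacy classes; see \cite{James,BK02}, and \cite{LT} for
the relevant partition identity. All of these ingredients are proved below in the form
we use. Beyond basic algebra, we assume only the dimension of the generic $H^c_n$ and
standard facts on minimal coset representatives in $\fS_n$ and its Hecke
algebra~\cite{Mathas}.

Section~\ref{sec:basics} collects three preliminary lemmas. Section~\ref{sec:row}
proves injectivity. Section~\ref{sec:ideals} describes the parameter set over a field
and shows that it contains the image. Section~\ref{sec:count} carries out the count and
concludes the proof.

\section{Basics on the Hecke--Clifford superalgebra}\label{sec:basics}

\subsection{The basis theorem}

Let $H_n$ and $C_n$ be the subalgebras generated by the $T_i$ and by the $c_i$.
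For an interval $I$, we write $C_I\subset H^c_I$ for the copies of
$C_{|I|}\subset H^c_{|I|}$ on the indices in $I$. A \emph{monomial} is a product
$c_{i_1}\dotsm c_{i_p}$ with $i_1<\dots<i_p$.

Since $qT_i^{-1}=T_i-q+1$, the relations give
$T_ic_{i+1}=c_iT_i+(q-1)(c_{i+1}-c_i)$. Therefore
\begin{equation}\label{eq:lower}
T_wc_i\in c_{w(i)}T_w+\sum_{\ell(v)<\ell(w)}C_nT_v ,
\end{equation}
and the elements $cT_w$, with $c$ a monomial and $w\in\fS_n$, span $H^c_n$.
They form a basis. Indeed, $\dim H^c_n=2^nn!$ when $\kk=\mathbb{C}(q^{1/2})$ with $q$
an indeterminate and $a=-1$ \cite[Proposition~2.1]{JN}. Rescaling the $c_i$, the same
holds for a transcendental $a\in\mathbb{C}$. This gives linear independence over the
universal ring $\ZZ[a,q^{\pm1}]$, and the general case follows by base change.

For an element $v$ of an $H^c_n$-module with $T_iv=qv$, the relations give
\begin{equation}\label{eq:local}
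\begin{gathered}
T_ic_iv=qc_{i+1}v,\qquad T_ic_{i+1}v=c_iv+(q-1)c_{i+1}v,\\
T_ic_ic_{i+1}v=a(q-1)v-c_ic_{i+1}v.
\end{gathered}
\end{equation}

\subsection{Symmetrizers}

Recall that $T_im_I=m_IT_i=qm_I$ if $i,i+1\in I$. If $I'\subset I$, then $m_I$ is both a
left and a right multiple of $m_{I'}$, and $m_{I'}m_I=m_Im_{I'}=[|I'|]!\,m_I$.
If $w(i+1)=w(i)+1$, then $T_wT_i=T_{w(i)}T_w$. Hence
\begin{equation}\label{eq:conj}
T_wm_I=m_{w(I)}T_w\quad\text{if $w$ maps $I$ increasingly onto an interval.}
\end{equation}

\begin{lemma}[Mori]\label{lem:gamma}
For an interval $I$ of size $d$,
\[\gamma_Im_I\in m_IC_I\qquad\text{and}\qquad m_IC_Im_I\subset(K_d+K_{d-1}\gamma_I)m_I.\]
\end{lemma}
\begin{proof}
Assume $I=(0,d]$ with $d\ge1$ and write $m=m_I$. We work over $\ZZ[a,q^{\pm1}]$, where
non-zero scalars can be cancelled. If a monomial $c\in C_I$ contains $c_i$ but not
$c_{i+1}$, where $i<d$, then conjugation by $T_i$ replaces $c_i$ with $c_{i+1}$ and does
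not change $mcm$. So $z_p=mcm$ depends only on the degree $p$ of $c$.

We have $z_0=[d]!\,m$. From
$m=\sum_{i=1}^dT_{i-1}\dotsm T_1m_{(1,d]}=\sum_{i=1}^dm_{(0,d-1]}T_{d-1}\dotsm T_i$ we get
\[z_1=mc_1m=[d-1]!\,\gamma_Im,\qquad z_1=mc_dm=[d-1]!\,m\sum_iq^{d-i}c_i ,\]
and the first claim follows. For $p\ge2$, take $i=1$ and $v=c_3\dotsm c_pm$ in the last
formula of \eqref{eq:local} and multiply by $m$ on the left. This gives
$[2]z_p=a(q-1)z_{p-2}$. Thus $z_{2s}\in K_dm$ and $z_{2s+1}\in K_{d-1}\gamma_Im$.
\end{proof}

\subsection{Two lemmas on simple modules}

The first lemma is classical outside characteristic $2$, and appears in~\cite{Mori} in general.

\begin{lemma}\label{lem:clifford}
Over a field, $\Gamma_\lambda$ has exactly one simple module up to isomorphism and $\Pi$.
\end{lemma}
\begin{proof}
In characteristic $2$, the algebra $\Gamma_\lambda$ is commutative and all its squares
are scalars. Every proper ideal is then nil, so there is a unique maximal ideal, and
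the claim follows.

In other characteristics, the $\gamma_i$ of square zero generate a nilpotent ideal.
Let $\Gamma$ be the quotient, the Clifford superalgebra on the remaining $\gamma_i$.
The supercommutator with $\gamma_i$ kills a product of distinct generators not
containing $\gamma_i$, and otherwise deletes $\gamma_i$ from it, up to the non-zero factor
$\pm2\gamma_i^2$. Deleting the factors of a longest term, we can turn any non-zero
homogeneous element into a non-zero scalar. So $\Gamma$ is simple. For a minimal left
ideal $L$, the module $\Gamma=L\Gamma$ is then a sum of copies of $L$ and $\Pi L$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $B\subset A$ be superalgebras and let $x\in A$ be even, with $Bx\subset xA$ and
$xAx\subset Bx$. Then $V\mapsto xV$ is an injection from
$\{V\in\Irr(A)\mid xV\ne0\}$ to $\Irr(B)$.
\end{lemma}
\begin{proof}
For every $A$-module $M$, the subspace $xM$ is $B$-stable, and $xAu\subset Bu$ for all
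$u\in xM$. If $V$ is simple and $0\ne u\in xV$ is homogeneous, then
$xV=xAu\subset Bu$. So $xV$ is simple.

Let $G\subset x(V\oplus V')$ be the graph of an isomorphism $xV\simeq xV'$.
Then $xAG\subset G$, so the non-zero submodule $AG\subset V\oplus V'$ contains neither
$V$ nor $V'$. It therefore projects isomorphically onto both.
\end{proof}

\section{Row removal}\label{sec:row}

\subsection{The first row}

Fix $1\le l\le n$. Let $x=m_{(0,l]}$ and $H'=H^c_{(l,n]}$, so that $x$ commutes with $H'$.
Let $J$ be the 2-sided ideal of $H^c_n$ generated by $m_{(0,l+1]}$, with $J=0$ if $l=n$.
For $0\le j\le\min(l,n-l)$, put
\[x_j=x\,m_{(l,l+j]},\qquad\epsilon_j=\gamma_{(0,l]}-q^{l-j}\gamma_{(l,l+j]}.\]

\begin{proposition}\label{prop:row}
With this notation,
\begin{enumerate}
\item $xH^c_nx\subset J+\sum_jH'(K_{l-j}+K_{l-j-1}\epsilon_j)x_jH'$;
\item if $2l\le n$, then $\epsilon_lx_l\in J$.
\end{enumerate}
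\end{proposition}
\begin{proof}
Write $\equiv$ for congruence modulo $J$. Consider the adjacent intervals
\[L_j=(0,l-j],\qquad M_j=(l-j,l],\qquad R_j=(l,l+j].\]
Let $w_j$ exchange $M_j$ and $R_j$, preserving the order in each. These are the minimal
double coset representatives of $\fS_{(0,l]}\times\fS_{(l,n]}$ in $\fS_n$.
Let $y_j$ be the sum of the $T_u$ over all $u\in\fS_{(0,l]}$ increasing on $L_j$ and on
$M_j$, so that $x=y_jm_{L_j}m_{M_j}$. Put $P_j=y_jT_{w_j}$.

\emph{Step 1.} There are scalars $\pi_j$ with
\begin{equation}\label{eq:even}
P_jx_j\equiv\pi_jx_j .
\end{equation}
We use induction on $j$, starting from $P_0=1$. Let $j\ge1$. The permutations of
$(0,l+j]$ which are increasing on $(0,l]$ and on $R_j$, and which move exactly $i$ points
of $R_j$ into $(0,l]$, are the products $u'uw_i$. Here $u$ is as in the definition of
$y_i$, and $u'\in\fS_{R_j}$ is increasing on $R_i$ and on $R_j\setminus R_i$.
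Lengths add in these products, so
\[0\equiv m_{(0,l+j]}=P_jx_j+\sum_{i<j}\sum_{u'}T_{u'}P_ix_j .\]
For $i<j$ we have $x_j\in x_iH_n$, and hence
$T_{u'}P_ix_j\equiv q^{\ell(u')}\pi_ix_j$. This proves \eqref{eq:even}.

\emph{Step 2.} We have
\begin{equation}\label{eq:odd}
P_j\gamma_{L_j}x_j\equiv\pi_j\epsilon_jx_j .
\end{equation}
In a reduced expression for $w_j$, a point of $M_j$ only ever moves from a position $p$
to $p+1$. So $T_pc_p=c_{p+1}T_p$ gives $T_{w_j}c_i=c_{i+j}T_{w_j}$ for $i\in M_j$, and
$P_j\gamma_{M_j}=\gamma_{R_j}P_j$. Since $\gamma_{L_j}=\gamma_{(0,l]}-q^{l-j}\gamma_{M_j}$,
\[P_j\gamma_{L_j}x_j=P_j\gamma_{(0,l]}x_j-q^{l-j}\gamma_{R_j}P_jx_j .\]
By Lemma~\ref{lem:gamma} we have $\gamma_{(0,l]}x_j\in x_jC_n$. Thus \eqref{eq:even}
applies to both terms and gives \eqref{eq:odd}.

Now take $j=l$. Then $\gamma_{L_l}=0$, and $\epsilon_lx_l\in x_lC_n$ by
Lemma~\ref{lem:gamma}. So $P_l\epsilon_lx_l\equiv\pi_l\epsilon_lx_l\equiv0$.
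As $P_l=T_{w_l}$ is invertible, (2) follows.

\emph{Step 3.} Write $w\in\fS_n$ as $uw_jv$, with $u,v\in\fS_{(0,l]}\times\fS_{(l,n]}$
and lengths adding. In the product of a monomial with $T_w$, use \eqref{eq:lower} to
move the monomial to the right of $T_u$, and then to move its factors with indices in
$M_j$ to the right of $T_{w_j}$. Induction on $\ell(w)$ shows that $H^c_n$ is spanned by
the elements
\[T_u\,c'c\,T_{w_j}c''\,T_v\qquad(c\in C_{L_j},\ \ c',c''\in C_{(l,n]}).\]
Hence $xH^c_nx\subset\sum_jH'xC_{L_j}T_{w_j}xH'$. The element $T_{w_j}$ commutes with
$H^c_{L_j}$, and $m_{M_j}T_{w_j}=T_{w_j}m_{R_j}$ by \eqref{eq:conj}. So for $c\in C_{L_j}$,
\[xcT_{w_j}x=P_j\,m_{L_j}c\,x_j\in P_j(K_{l-j}+K_{l-j-1}\gamma_{L_j})x_j ,\]
where we used $x_j\in m_{L_j}H_n$ and Lemma~\ref{lem:gamma}.
Now \eqref{eq:even} and \eqref{eq:odd} give (1).
\end{proof}

\subsection{The remaining rows}

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a composition of $n$. Let $A_i$ be the
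subalgebra generated by $\gamma_1,\dots,\gamma_i$ and $H^c_{(n_i,n]}$, so that
\[H^c_n=A_0\supset A_1\supset\dots\supset A_r=\Gamma_\lambda .\]
For an $H^c_n$-module $V$, let $V_i=m_{I_1}\dotsm m_{I_i}V$, so that $V_0=V$ and
$V_r=m_\lambda V$. We also set $A_{r+1}=A_r$ and $V_{r+1}=V_r$.
For $1\le i<r$ let $J_i$ be the 2-sided ideal of $A_{i-1}$ generated by
$m_{(n_{i-1},n_i+1]}$, and let $J_r=0$.

By \emph{applying Proposition~\ref{prop:row} to row $i$} we mean applying it to
$H^c_{(n_{i-1},n]}$ with $l=\lambda_i$, so that $x=m_{I_i}$ and $J\subset J_i$.
The elements $\gamma_1,\dots,\gamma_{i-1}$ supercommute with this subalgebra.
So Lemma~\ref{lem:gamma} and Proposition~\ref{prop:row}~(1) give
\begin{equation}\label{eq:step}
A_im_{I_i}\subset m_{I_i}A_{i-1},\qquad m_{I_i}A_{i-1}m_{I_i}\subset A_im_{I_i}+J_i .
\end{equation}

\begin{proposition}\label{prop:inj}
Let $V\in\Irr(H^c_n)$ and $\lambda=\lambda(V)$. For $1\le i\le r$, we have $J_iV_{i-1}=0$,
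and $V_i$ is a simple $A_i$-module. Moreover $\lambda$ is a partition, and $V$ is
determined by $\lambda$ and the $\Gamma_\lambda$-module $m_\lambda V$.
\end{proposition}
\begin{proof}
All $V_i$ are non-zero because $V_r$ is. Suppose that $V_{i-1}$ is a simple
$A_{i-1}$-module. It is killed by $J_i$, since for $i<r$ the composition
$(\lambda_1,\dots,\lambda_{i-1},\lambda_i+1,1,\dots,1)$ is greater than $\lambda$.
By \eqref{eq:step}, Lemma~\ref{lem:trunc} applies to $A_{i-1}/J_i$, the image of $A_i$,
and $m_{I_i}$. So $V_i$ is a simple $A_i$-module and determines $V_{i-1}$.
By induction, $\lambda$ and $V_r$ determine $V$.

If $\lambda_{i+1}>\lambda_i$, then \eqref{eq:conj} shows that $m_{I_{i+1}}$ is a multiple
of a conjugate of $m_{(n_{i-1},n_i+1]}$ in $A_{i-1}$. Then
$V_{i+1}\subset J_iV_{i-1}=0$, a contradiction.
\end{proof}

\section{Identification of the parameter set}\label{sec:ideals}

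In this section $\kk$ is a field.

\subsection{Admissible partitions}

If $q=-1$ and $2a\ne0$, let $e$ be twice the characteristic of $\kk$, with $e=\infty$ in
characteristic zero. In all other cases let $e$ be the least $d\ge1$ with $[d]=0$, with
$e=\infty$ if there is none. By convention $\infty$ divides only $0$.

\begin{lemma}\label{lem:e}
Let $d\ge0$.
\begin{enumerate}
\item $K_d=0$ if and only if $d\ge e$.
\item If $2a\ne0$, then $\qqn{d}=0$ if and only if $e\mid2d$.
\item If $e<\infty$, then $a\qqn{e}=0$.
\item If $2a=0$ or $d$ is odd, then $[d]=0$ if and only if $e\mid d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $[2d]=[2]\qqn{d}$ in $\ZZ[q]$. If $q\ne-1$, then $[2]$ is invertible and
$K_d=[d]!\,\kk$, and all four claims follow. If $q=-1$, then $\qqn{d}=d$, while $[d]$ is
$1$ for odd $d$ and $0$ for even $d$. The only generator of $K_d$ which can be non-zero
is the one with $s=\lfloor d/2\rfloor$, and it equals $(-2a)^ss!$. The claims follow
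again, with $e=2$ when $2a=0$.
\end{proof}

\begin{definition}
An integer $d\ge0$ is \emph{singular} if $2a\qqn{d}=0$. A partition $\lambda$ is
\emph{admissible} if for all $1\le i\le r$,
\[\begin{cases}0\le d_i<e&\text{when $\lambda_i$ is singular,}\\
0<d_i\le e&\text{otherwise.}\end{cases}\]
\end{definition}

\begin{lemma}\label{lem:delta}
Let $\lambda$ be a partition with $d_i\in\{0,e\}$. If $\lambda_i$ is not singular, then
$\delta_i$ is invertible in $\Gamma_\lambda$. If $\lambda_i$ is singular, then $\delta_i$
kills every simple $A_{i+1}$-module and every simple $\Gamma_\lambda$-module.
\end{lemma}
\begin{proof}
We have $\qqn{\lambda_i}=\qqn{d_i}+q^{2d_i}\qqn{\lambda_{i+1}}$ and $a\qqn{d_i}=0$.
With $b=2a\qqn{\lambda_i}$, it follows that
\[\delta_i^2=b,\qquad\delta_i\gamma_i+\gamma_i\delta_i=b,\qquad
\delta_i\gamma_{i+1}+\gamma_{i+1}\delta_i=-q^{-d_i}b .\]
If $b\ne0$, then $\delta_i$ is invertible. If $b=0$, then $\delta_i$ supercommutes with
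all generators of $A_{i+1}\supset\Gamma_\lambda$. It therefore generates an ideal of
square zero in either algebra.
\end{proof}

\subsection{The ideals and the image}

\begin{lemma}\label{lem:ideals}
The set $\Irr^{\Delta_\lambda+\Theta_\lambda}_{\Theta_\lambda}(\Gamma_\lambda)$ is all of
$\Irr(\Gamma_\lambda)$ if the partition $\lambda$ is admissible, and is empty otherwise.
\end{lemma}
\begin{proof}
Let $W\in\Irr(\Gamma_\lambda)$. By Lemma~\ref{lem:delta}, we have $\Theta_\lambda W=0$ if
and only if $\lambda_i$ is singular whenever $d_i=0$.
By Lemmas~\ref{lem:e} and~\ref{lem:delta}, the factor $\Delta_{\lambda;i}$ contains a unit
if $d_i<e$, or if $d_i=e$ and $\lambda_i$ is not singular. In all other cases it kills $W$.
So $\Delta_\lambda W\ne0$ if and only if one of these two alternatives holds for every $i$.
Together, the two conditions say that $\lambda$ is admissible.
\end{proof}

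\begin{proposition}\label{prop:adm}
For every $V\in\Irr(H^c_n)$, the partition $\lambda=\lambda(V)$ is admissible.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:row} to row $i$. If $d_i=0$, then part (2) gives
$\delta_iV_{i+1}=0$. So $\lambda_i$ is singular by Lemma~\ref{lem:delta}.

Since $V_{i-1}$ is simple and $xV_{i-1}\ne0$, we have $xA_{i-1}xV_{i-1}=xV_{i-1}\ne0$.
By part (1), there is a $j$ with
\[(K_{\lambda_i-j}+K_{\lambda_i-j-1}\epsilon_j)\,m_{(n_i,n_i+j]}V_i\ne0 .\]
The maximality of $\lambda$ forces $j\le\lambda_{i+1}$, and Lemma~\ref{lem:e}~(1) forces
$\lambda_i-j\le e$. Hence $d_i\le e$. If $d_i=e$, then $j=\lambda_{i+1}$, and the display
says that $\delta_iV_{i+1}\ne0$. As $V_{i+1}$ is a simple $A_{i+1}$-module,
Lemma~\ref{lem:delta} shows that $\lambda_i$ is not singular.
\end{proof}

\section{Counting the simple modules}\label{sec:count}

In the first two subsections $\kk$ is still a field. Let $\cO$ be the set of positive
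integers which are not divisible by $e$ and, in the case $2a\ne0$, are also odd.
Let $N$ be the number of partitions of $n$ with all parts in $\cO$.

\subsection{The number of admissible partitions}

\begin{lemma}\label{lem:count}
There are exactly $N$ admissible partitions of $n$.
\end{lemma}
\begin{proof}
The partitions $\nu$ whose repeated parts are all singular have the generating function
\[\prod_{d\ge1}(1-t^d)^{-1}\prod_{d\text{ not singular}}(1-t^{2d}).\]
If $e=\infty$, these are the admissible partitions. Let $e<\infty$. Then singularity
depends only on the residue modulo $e$, by Lemma~\ref{lem:e}~(2). Each difference
$\nu_i-\nu_{i+1}$ is uniquely $d_i+eb_i$ with $b_i\ge0$, where $0\le d_i<e$ if $\nu_i$ is
singular and $0<d_i\le e$ otherwise. So the $\nu$ correspond bijectively, by
$\nu=\lambda+e\mu$, to pairs of an admissible partition $\lambda$ and an arbitrary
partition $\mu$. In both cases the generating function of admissible partitions is
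\[\prod_{e\nmid d}(1-t^d)^{-1}\prod_{d\text{ not singular}}(1-t^{2d}).\]
If $2a=0$, the second product is empty. If $2a\ne0$, it cancels exactly the factors of
the first with $d$ even, by Lemma~\ref{lem:e}~(2).
\end{proof}

\subsection{Traces on parabolic modules}

\begin{proposition}\label{prop:lower}
Up to isomorphism and $\Pi$, the superalgebra $H^c_n$ has at least $N$ simple modules.
\end{proposition}
\begin{proof}
Suppose first that $2a\ne0$. Let $\alpha$ run over the $n$-tuples of non-negative
integers with sum $n$. Each $\alpha$ cuts $(0,n]$ into $n$ consecutive, possibly empty
blocks, and $m_\alpha$ is the product of their symmetrizers. For $h\in H_n$ put
\[\ch(h)=\sum_\alpha\tr(h\mid H^c_nm_\alpha)\,X^\alpha\in\kk[X_1,\dots,X_n].\]
Here $\tr$ is the ordinary trace, which is additive along composition series and is not
changed by $\Pi$. Hence $\ch(h)=\sum_V\tr(h\mid V)f_V$, where $V$ runs over the simple
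modules up to $\Pi$ and the polynomials $f_V$ do not depend on $h$.
So it suffices to find $N$ linearly independent values of $\ch$.

\emph{Step 1: a basis of words.}
By the basis theorem and \eqref{eq:lower}, the module $H^c_nm_\alpha$ has the basis
$T_wc\,m_\alpha$, where $c$ is a monomial and $w$ is increasing on each block.
Encode this vector as a word of length $n$ in the alphabet
$\bar1<1<\bar2<2<\dots<\bar n<n$. For $p$ in the $b$-th block, the letter in position
$w(p)$ is $\bar b$ if $c_p$ occurs in $c$, and is $b$ otherwise. As $\alpha$ varies,
every word occurs once. Write $|b|=|\bar b|=b$.

The generator $T_i$ acts on the letters in positions $i$ and $i+1$ by
\begin{gather*}
uv\mapsto vu,\qquad vu\mapsto q\,uv+(q-1)\,vu\qquad(|u|<|v|),\\
bb\mapsto q\,bb,\quad \bar bb\mapsto q\,b\bar b,\quad
b\bar b\mapsto\bar bb+(q-1)\,b\bar b,\quad \bar b\bar b\mapsto a(q-1)\,bb-\bar b\bar b .
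\end{gather*}
The first line is the usual rule for $T_iT_w$. In the second line, $p=w^{-1}(i)$ and
$p+1=w^{-1}(i+1)$ lie in the same block, so $T_iT_w=T_wT_p$ and \eqref{eq:local} applies.
Every off-diagonal term changes both letters. The diagonal coefficient at a pair $uv$ is
\[\rho(u,v)=\begin{cases}0&u<v,\\q-1&u>v,\end{cases}\qquad
\rho(b,b)=q,\qquad\rho(\bar b,\bar b)=-1 .\]

\emph{Step 2: Coxeter elements.}
Let $T_1\dotsm T_{d-1}$ act on a word $u_1\dotsm u_d$. Only $T_{d-1}$ touches the last
letter, so only its diagonal term contributes to the diagonal coefficient of the product.
By induction, that coefficient is $\prod_i\rho(u_i,u_{i+1})$.
For a partition $\mu$ of $n$, let $h_\mu$ be the product of the corresponding elements
$T_{s+1}\dotsm T_{t-1}$ over the blocks $(s,t]$ of $\mu$. These factors act on disjoint
sets of positions, so
\[\ch(h_\mu)=g_{\mu_1}g_{\mu_2}\dotsm,\qquad
g_d=\sum_{u_1\ge\dots\ge u_d}X_{|u_1|}\dotsm X_{|u_d|}\prod_{i<d}\rho(u_i,u_{i+1}).\]

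\emph{Step 3: independence.}
Regard $g_d$ for the moment as a polynomial over $\ZZ[q]$, with $q$ an indeterminate.
Let $E(t)=\prod_b(1+X_bt)=\sum_d\sigma_dt^d$ be the generating function of the elementary
symmetric polynomials. Splitting a weakly decreasing word into runs of equal letters gives
\begin{align*}
1+(q-1)\sum_{d\ge1}g_dt^d
&=\prod_b\Bigl(1+\frac{(q-1)X_bt}{1-qX_bt}\Bigr)\Bigl(1+\frac{(q-1)X_bt}{1+X_bt}\Bigr)\\
&=\frac{E(-t)}{E(-qt)}\cdot\frac{E(qt)}{E(t)} .
\end{align*}
Thus $g_d$ is symmetric, and so it is a polynomial in $\sigma_1,\dots,\sigma_n$ over
$\ZZ[q]$. Comparing coefficients of $\sigma_dt^d$, we find for $1\le d\le n$ that
\[g_d\in\bigl(1-(-1)^d\bigr)[d]\,\sigma_d+\ZZ[q][\sigma_1,\dots,\sigma_{d-1}].\]
Now specialize to $\kk$. For $d\in\cO$ the coefficient of $\sigma_d$ is $2[d]$, which is
non-zero by Lemma~\ref{lem:e}~(4). Since $\sigma_1,\dots,\sigma_n$ are algebraically
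independent over $\kk$, so are the $g_d$ with $d\in\cO$ and $d\le n$. Hence the $N$
polynomials $\ch(h_\mu)$, for $\mu$ with parts in $\cO$, are linearly independent.

\emph{The case $2a=0$.}
Run the same argument for the ungraded algebra $H_n$ and its modules $H_nm_\alpha$, that
is, for words without bars. The generating function is now $E(-t)/E(-qt)$, and the
coefficient of $\sigma_d$ in $g_d$ is $(-1)^{d-1}[d]$, which is non-zero for $d\in\cO$.
So $H_n$ has at least $N$ simple modules $D$.

As $2a=0$, sending every $c_i$ to $c_1\otimes1$ and $T_i$ to $1\otimes T_i$ defines a
homomorphism $H^c_n\to C_1\otimes H_n$. For each $D$, choose a simple $H^c_n$-submodule
of $C_1\otimes D$. Its restriction to $H_n$ is a sum of copies of $D$, so these modules
are pairwise non-isomorphic, even up to $\Pi$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
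Suppose first that $\kk$ is a field. By Propositions~\ref{prop:inj} and~\ref{prop:adm}
and Lemma~\ref{lem:ideals}, the map is a well-defined injection, and its target is
$\bigsqcup_\lambda\Irr(\Gamma_\lambda)$, taken over the admissible partitions of $n$.
The map commutes with $\Pi$. By Lemmas~\ref{lem:clifford} and~\ref{lem:count}, the target
consists of exactly $N$ orbits under $\Pi$. By Proposition~\ref{prop:lower}, the source
has at least $N$ orbits. So the map is bijective.

Now let $\kk$ be arbitrary. A simple module $V$ over $H^c_n$ or $\Gamma_\lambda$ is
finitely generated over $\kk$. By Nakayama's lemma $\mathfrak mV\ne V$ for some maximal
ideal $\mathfrak m\subset\kk$. Then $\mathfrak mV=0$, and $\mathfrak m$ is the annihilator
of $V$ in $\kk$. The elements $m_\lambda$ and $\gamma_i$, and the generators of
$\Theta_\lambda$ and $\Delta_\lambda$, reduce modulo $\mathfrak m$ to their counterparts
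over $\kk/\mathfrak m$. So the source, the target and the map are the disjoint unions,
over all $\mathfrak m$, of those for the fields $\kk/\mathfrak m$.
\end{proof}

Over a field we recover all the special cases listed in~\cite{Mori} in one statement.

\begin{corollary}
If $\kk$ is a field, then $V\mapsto\lambda(V)$ is a bijection from $\Irr(H^c_n)/\Pi$ to
the set of admissible partitions of $n$. For $2a=0$, these are the partitions with
$\lambda_i-\lambda_{i+1}<e$ for all $i$. For $2a\ne0$, they are those with
$\lambda_i-\lambda_{i+1}<e$ when $e\mid2\lambda_i$, and $0<\lambda_i-\lambda_{i+1}\le e$
otherwise.\qed
\end{corollary}

\begin{remark}
As in~\cite{Mori}, the inverse bijection can be described by Specht modules.
Let $J^\lambda\subset H^c_n$ be the 2-sided ideal generated by the $m_\mu$ with $\mu$
lexicographically greater than $\lambda$, and let $S_\lambda$ be the image of
$H^c_nm_\lambda$ in $H^c_n/J^\lambda$. By Lemma~\ref{lem:gamma}, the rule
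$hm_\lambda\cdot g=hgm_\lambda$ makes $S_\lambda$ a right $\Gamma_\lambda$-module.
If $V$ corresponds to $(\lambda,W)$, then $V$ is the unique simple quotient of
$S=S_\lambda\otimes_{\Gamma_\lambda}W$.

Indeed, $J_im_{I_1}\dotsm m_{I_{i-1}}\subset J^\lambda$, so iterating \eqref{eq:step} gives
$m_\lambda H^c_nm_\lambda\subset\Gamma_\lambda m_\lambda+J^\lambda$.
Hence $m_\lambda S\subset m_\lambda\otimes W$. Every non-zero homogeneous element of
$m_\lambda\otimes W$ generates $S$, so $m_\lambda$ kills every proper submodule of $S$.
Since $m_\lambda V\ne0$, the surjection $S\to V$ given by
$hm_\lambda\otimes w\mapsto hw$ vanishes on every proper submodule.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BK01} J.~Brundan, A.~Kleshchev, Hecke--Clifford superalgebras, crystals of type
$A^{(2)}_{2\ell}$ and modular branching rules for $\widehat S_n$,
Represent. Theory 5 (2001) 317--403.
\bibitem{BK02} J.~Brundan, A.~Kleshchev, Projective representations of symmetric groups
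via Sergeev duality, Math. Z. 239 (2002) 27--68.
\bibitem{CW} M.~Chen, J.~Wan, Representations of Hecke--Clifford superalgebras at roots
of unity, arXiv:2605.11778.
\bibitem{Green} J.A.~Green, Polynomial representations of $GL_n$,
Lecture Notes in Math. 830, Springer, 1980.
\bibitem{James} G.D.~James, The representation theory of the symmetric groups,
Lecture Notes in Math. 682, Springer, 1978.
\bibitem{JN} A.R.~Jones, M.L.~Nazarov, Affine Sergeev algebra and $q$-analogues of the
Young symmetrizers for projective representations of the symmetric group,
Proc. London Math. Soc. (3) 78 (1999) 481--512.
\bibitem{LT} B.~Leclerc, J.-Y.~Thibon, $q$-Deformed Fock spaces and modular
representations of spin symmetric groups, J. Phys. A 30 (1997) 6163--6176.
\bibitem{LS} S.~Li, L.~Shi, On the generalized graded cellular bases for cyclotomic
quiver Hecke--Clifford superalgebras, arXiv:2604.04058.
\bibitem{Mathas} A.~Mathas, Iwahori--Hecke algebras and Schur algebras of the symmetric
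group, University Lecture Series 15, Amer. Math. Soc., 1999.
\bibitem{Mori} M.~Mori, A cellular approach to the Hecke--Clifford superalgebra,
arXiv:1401.1722.
\bibitem{NW} W.K.~Nicholson, J.F.~Watters, Morita context functors,
Math. Proc. Cambridge Philos. Soc. 103 (1988) 399--408.
\bibitem{Ol} G.I.~Olshanski, Quantized universal enveloping superalgebra of type $Q$ and
a super-extension of the Hecke algebra, Lett. Math. Phys. 24 (1992) 93--102.
\bibitem{Ram} A.~Ram, A Frobenius formula for the characters of the Hecke algebras,
Invent. Math. 106 (1991) 461--488.
\bibitem{Ts} S.~Tsuchioka, Hecke--Clifford superalgebras and crystals of type
$D^{(2)}_l$, Publ. Res. Inst. Math. Sci. 46 (2010) 423--471.
\bibitem{WW} J.~Wan, W.~Wang, Frobenius character formula and spin generic degrees for
Hecke--Clifford algebra, Proc. London Math. Soc. (3) 106 (2013) 287--317.
\end{thebibliography}

\end{document}
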